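\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{theoremN}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\thesection-\arabic{equation}}

\newcommand\bF{\mathbb F}\newcommand\bK{\mathbb K}\newcommand\bP{\mathbb P}
\newcommand\bR{\mathbb R}\newcommand\bZ{\mathbb Z}
\newcommand\cC{\mathcal C}\newcommand\cF{\mathcal F}\newcommand\cG{\mathcal G}
\newcommand\cH{\mathcal H}\newcommand\cL{\mathcal L}\newcommand\cN{\mathcal N}
\newcommand\cO{\mathcal O}\newcommand\cP{\mathcal P}\newcommand\cS{\mathcal S}
\newcommand\cT{\mathcal T}\newcommand\cV{\mathcal V}\newcommand\cZ{\mathcal Z}
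\newcommand\fX{\mathfrak X}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Fil}{Fil}\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Fr}{Fr}\DeclareMathOperator{\cx}{cx}
\DeclareMathOperator{\Ver}{Ver}\DeclareMathOperator{\FPdim}{FPdim}

\title{Orders of growth attached to tensor powers of modular representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $c_n$ be the dimension of the non-projective part of the $n$th tensor power of a modular representation of a finite group, and let $\gamma=\lim c_n^{1/n}$. We prove that $c_n/\gamma^n$ has exact order $1$, $\sqrt n$ or $n$ for every non-projective module of complexity at most two. This covers all groups of $p$-rank at most two. In higher complexity, we realize the total cohomology of the powers of any line bundle on any smooth projective variety as the main term of $c_n/\gamma^n$. As a consequence, for every prime $p$ there is a module over $(\bZ/p)^8$ for which $c_n/\gamma^n$ has order $n^3$ along one subsequence and is $O(n^{5/2})$ along another. The growth law predicted by the recursion conjecture of Benson and Symonds thus fails even with arbitrary real exponents.
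\end{abstract}

\section*{Introduction}

Fix a field $k$ of characteristic $p>0$, a finite group $G$, and a finite-dimensional non-projective $kG$-module $M$. The {\it core} of a module is what remains after its projective summands are removed. Benson and Symonds \cite{bs} introduced
\begin{equation*}
c_n=c_n^G(M):=\dim\mathrm{core}(M^{\otimes n}),\qquad \gamma=\gamma_G(M):=\lim_n c_n^{1/n},
\end{equation*}
and conjectured that $(c_n)$ eventually satisfies a linear recursion \cite[Conjecture 13.3]{bs}. Chirvasitu, Hudson and Upadhyay \cite{chu} proved this for $\Omega^{\pm}$-algebraic modules, and showed that $\sum c_nt^n$ is algebraic for all $\Omega$-algebraic ones.

A recursion would determine the size of the cores up to a bounded factor (see Remark~\ref{re:rec}):
\begin{equation}\label{eq:law}
c_n\asymp n^{\alpha}\gamma^n
\end{equation}
for an integer $\alpha$. Meng \cite{meng} disproved the conjecture by computing the asymptotics for sums of syzygies of $k$ over abelian $p$-groups. There \eqref{eq:law} still holds, but $\alpha$ can be a half-integer. He also found a module for which $\sum c_nt^n$ is transcendental. All of these results concern modules whose tensor powers can be decomposed explicitly.

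This leaves the question of whether the growth law \eqref{eq:law} holds for arbitrary $M$, with some real $\alpha$. We show that the answer depends on the {\it complexity} $\cx(M)$, the least $s$ with $\dim\Omega^nM=O(n^{s-1})$. Recall that $\cx(M)$ is at most the $p$-rank of $G$. On the positive side we have (Theorem~\ref{th:order})

\begin{theoremN}
For every $G$ and $M$ we have $\gamma^n\le c_n=O(n^{\cx(M)-1}\gamma^n)$. If $\cx(M)\le2$, in particular if $G$ has $p$-rank at most two, then
\begin{equation*}
c_n\asymp\gamma^n,\qquad c_n\asymp\sqrt n\,\gamma^n\qquad\text{or}\qquad c_n\asymp n\,\gamma^n.
\end{equation*}
\end{theoremN}

Nothing is assumed here about the summands of the tensor powers. In higher complexity, the problem turns out to contain the asymptotic cohomology of all line bundles in characteristic $p$. Writing $h=\sum_i\dim H^i$, Theorem~\ref{th:real} gives

\begin{theoremN}
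Let $k$ be algebraically closed, and let $D$ be a line bundle on a smooth projective $k$-variety $Z$ of dimension $d\ge1$. There are an elementary abelian $p$-group $E$ and a $kE$-module $M$ of complexity $d+1$ with
\begin{equation*}
c_n/\gamma^n=2^{d-1}|E|\;h(Z,D^{\otimes n})+O(n^{d-1/2}\log n).
\end{equation*}
\end{theoremN}

Flag varieties then show that no exponent need exist (Theorem~\ref{th:osc}).

\begin{theoremN}
For every prime $p$ there is a module of complexity $4$ over $\bF_p[(\bZ/p)^8]$ with $\gamma=16$ and
\begin{equation*}
c_n\asymp n^3\,16^n\ \text{ for } n=(p+1)p^e,\qquad c_n=O(n^{5/2}\,16^n)\ \text{ for } n=p^e.
\end{equation*}
Over larger elementary abelian groups, the upper and lower limits of $\log(c_n/\gamma^n)/\log n$ can be arbitrarily far apart.
\end{theoremN}

The one value of the complexity for which we do not decide \eqref{eq:law} is $3$.

Section~\ref{se:gen} collects some general estimates. The first theorem uses a recent result of Coulembier and Flake \cite{cf2}, also proved by Sherman \cite{sh}, which controls tensor products at a single point of the rank variety. In Section~\ref{se:st} we make that control uniform along curves. In Section~\ref{se:poly} we deduce that the Harder--Narasimhan slopes attached to $M^{\otimes n}$ behave like a random walk. The three orders of growth correspond to a bounded walk, a diffusive walk and a walk with drift. Section~\ref{se:real}, which is independent of Sections~\ref{se:st} and~\ref{se:poly}, proves the second theorem. Section~\ref{se:ex} contains the examples.

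\subsection*{Some notation}

The $c_n$ are unchanged by field extensions \cite[\S2]{bs}, so we take $k$ algebraically closed. Throughout,
\begin{itemize}
\item $a\asymp b$ means $a=O(b)$ and $b=O(a)$;
\item $c(N)$ is the dimension of the core of $N$;
\item $E$ is an elementary abelian $p$-group of rank $r$, with generators $g_1,\dots,g_r$;
\item $\bP(E)$ is the space of lines in $E\otimes_{\bF_p}k$;
\item $\supp N\subseteq\bP(E)$ is the rank variety of $N$: the set of $x$ such that $N$ is not free over $k[u_x]/(u_x^p)$, where $u_x=\sum x_i(g_i-1)$.
\end{itemize}
We use the standard properties of rank varieties \cite{ben} freely. Objects of $D^b(kE)$ are regarded as objects of the stable category through the monoidal quotient functor of \cite{rick}.

\section{Generalities on growth}\label{se:gen}

\subsection{Approximate convolution powers}

\begin{lemma}\label{le:walk}
Let $\mu_n$, $n\ge1$, be finitely supported probability measures on $\bR$. Suppose there is a constant $b$ such that, for all $m,n$, the measures $\mu_{m+n}$ and $\mu_m*\mu_n$ are the laws of two random variables that differ by at most $b$. Then $1+\int|t|\,d\mu_n\asymp n^\alpha$ for some $\alpha\in\{0,\frac12,1\}$.
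\end{lemma}
\begin{proof}
The means are additive up to $b$, so they equal $\theta n+O(1)$ for some $\theta$. The support of $\mu_n$ lies within $O(n)$ of the origin, so $\alpha=1$ if $\theta\ne0$.

If $\theta=0$ we may center the $\mu_n$, at the cost of doubling $b$. Let $\sigma_n$ and $\tau_n$ be the norms of $t$ in $L^2(\mu_n)$ and $L^4(\mu_n)$. Minkowski's inequality gives
\begin{equation*}
\bigl|\sigma_{m+n}-(\sigma_m^2+\sigma_n^2)^{1/2}\bigr|\le b,\qquad
\tau_{m+n}\le(\tau_m^4+\tau_n^4+6\sigma_m^2\sigma_n^2)^{1/4}+b.
\end{equation*}
Let $s_j$ and $u_j$ be the maxima of $\sigma_n$ and $\tau_n$ over $n\le2^j$. Then $s_{j+1}\le\sqrt2s_j+b$ and $u_{j+1}\le2^{1/4}u_j+2s_j+b$. Hence $\sigma_n$ and $\tau_n$ are $O(\sqrt n)$.

If $(\sigma_n)$ is bounded then $\alpha=0$. Otherwise $\sigma_a>3b$ for some $a$. We have $\sigma_{2n}-3b\ge\sqrt2(\sigma_n-3b)$, and $\sigma_n\ge\sigma_{n'}-b$ for $n\ge n'$. It follows that $\sigma_n\asymp\sqrt n$. H\"older's inequality gives $\sigma_n^3/\tau_n^2\le\int|t|\,d\mu_n\le\sigma_n$, so $\alpha=\frac12$.
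\end{proof}

\subsection{Vector bundles}

\begin{lemma}\label{le:bundles}
Let $\mathcal B$ be a finite set of vector bundles on an integral projective variety $X$ of dimension $d$. Let $W$ range over the tensor products of at most $n$ members of $\mathcal B$.
\begin{enumerate}[(a)]
\item If $\cG$ is a coherent sheaf with support of dimension $\le e$, then $h(\cG\otimes W)=O(n^e\rk W)$.
\item If $d\ge1$ and $V\in\mathcal B$, then $h^i(V\otimes W)=\rk V\cdot h^i(W)+O(n^{d-1}\rk W)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is clear for $e=0$, and we induct. The bundles $V$ and $\cO^{\rk V}$ have a common subsheaf with torsion quotients, so (a) for $e=d-1$ implies (b). Iterating (b) gives (a) for $\cG=\cO_X$ and $e=d$. This suffices, since any $\cG$ is filtered by ideal sheaves on integral subvarieties of its support.
\end{proof}

For a vector bundle $W$ on a smooth projective curve of genus $g$, let $W^{\ge t}$ be the generic fiber of the part of the Harder--Narasimhan filtration with slopes $\ge t$. We need the following standard facts, with constants depending only on $g$.
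\begin{enumerate}[(H1)]
\item Morphisms preserve these filtrations, and twisting by a divisor shifts them by its degree.
\item $(W^*)^{\ge-t}$ is the annihilator of $W^{>t}$.
\item $W^{\ge t}\otimes W'^{\,\ge u}\subseteq(W\otimes W')^{\ge t+u-O(1)}$.
\item If $t_1,\dots,t_{\rk W}$ are the slopes of $W$, then $h^0(W)=\sum\max(t_i,0)+O(\rk W)$ and $h^1(W)=\sum\max(-t_i,0)+O(\rk W)$.
\end{enumerate}
The last two hold in every characteristic. Indeed, a bundle with all slopes $>2g-1$ is globally generated and has no $H^1$, while one with negative slopes has no $H^0$.

\subsection{Cores and supports}

Let $\nu=\sum_{g\in E}g$. For a $kE$-module $N$ we have $c(N)=\dim N-|E|\rk(\nu|_N)$, so $c$ is upper semicontinuous in families. The socle of the core of $N$ is the Tate cohomology group $\hat H^0(E,N)$, and $c(\Omega^{\pm1}N)\le|E|\,c(N)$. Thus, for each fixed $j$,
\begin{equation}\label{eq:tate}
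c(N)\asymp\dim\hat H^j(E,N)\quad\text{uniformly in }N.
\end{equation}

\begin{lemma}\label{le:tri}
For a triangle $N_1\to N_2\to N_3\to\Omega^{-1}N_1$ in the stable category,
\begin{equation*}
c(N_1)+c(N_3)-c(N_2)=|E|\cdot\rk\bigl(\hat H^{-1}(E,N_3)\to\hat H^0(E,N_1)\bigr).
\end{equation*}
\end{lemma}
\begin{proof}
Replace the $N_i$ by their cores. The triangle comes from an extension $0\to N_1\to N_2\oplus kE^a\to N_3\to0$, and the left-hand side is $a|E|$. The connecting map $(N_3)_E\to N_1^E$ is induced by the action of $\nu$ on the middle term, which has rank $a$.
\end{proof}

Fix a $kE$-module $M$. By the lemma, for any sequence $f(n)$ the modules $Q$ with $c(M^{\otimes n}\otimes Q)=O(f(n))$ form a thick subcategory. Over a $p$-group, $Q'$ lies in the thick subcategory generated by $Q$ whenever $\supp Q'\subseteq\supp Q$ \cite{bcr}. So the following sequence is well defined up to $\asymp$.

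\begin{definition}
For closed $Y\subseteq\bP(E)$ put $c_n(Y):=c(M^{\otimes n}\otimes Q)$, where $Q$ is any module with support $Y$.
\end{definition}

Up to bounded factors,
\begin{itemize}
\item $c_n(Y)$ is monotone in $Y$, and $c_n(\bP(E))=c_n$;
\item $c_n(Y\cup Y')=c_n(Y)+c_n(Y')$;
\item if $Y\subseteq\bP(E')$ for a subgroup $E'$, then $c_n(Y)$ can be computed over $E'$, by taking $Q$ induced.
\end{itemize}

\section{Results concerning Steinberg modules}\label{se:st}

\subsection{Restricted tilting modules}\label{ss:tilt}

Put $[m]=(z^m-z^{-m})/(z-z^{-1})$, and let $T_m$ be the indecomposable tilting module of $SL_2$ with highest weight $m-1$ (note the shift). We recall from \cite[II.E]{jan} and \cite{beo} that $T_m$ is self-dual, and that its character is $[m]$ plus a sum of terms $[a]$ with $1\le a<m$. For a power $q$ of $p$, the module $T_q$ is a Steinberg module, the $T_m$ with $m\ge q$ span a tensor ideal, and
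\begin{equation}\label{eq:donkin}
\ch T_{qm}(z)=[q]\cdot\ch T_m(z^q).
\end{equation}
Equivalently, passing from $T_m$ to $T_{qm}$ replaces each $[a]$ by $[qa]$.

Let $\bK\supseteq k$ be a field, let $E'$ be elementary abelian of rank $s\ge1$, and let $\lambda:E'\to(\bK,+)$ be injective. We restrict tilting modules to $E'$ through $\lambda$ and the unipotent subgroup $\mathbb G_a\subset SL_2$. The following facts come from \cite{cf1,beo}.
\begin{itemize}
\item $T_m$ is free over $E'$ for $m\ge p^s$. The modules $T_1,\dots,T_{p^s}$ remain indecomposable and pairwise non-isomorphic.
\item There is a symmetric monoidal functor $F$ from the full subcategory of restricted tilting modules to the finite tensor category $\Ver_{p^s}$, which kills the free modules. It sends the $T_m$ with $p^{s-1}\le m<p^s$ bijectively to the indecomposable projectives, and it is full on them.
\end{itemize}
Concretely, for $m,m'\le p^s$ the matrix coefficients are polynomials of degree less than $|E'|$, so
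\begin{equation}\label{eq:homga}
\Hom_{E'}(T_m,T_{m'})=\Hom_{\mathbb G_a}(T_m,T_{m'}).
\end{equation}
This space is graded by the dominant weights, and $F$ takes the component of weight zero, which is $SL_2$-linear. Tilting modules and $\Ver_{p^s}$ are defined and split over $\bF_p$, so $\bK$ need not be algebraically closed.

The dimension of \eqref{eq:homga} is the length of a good filtration of $T_m\otimes T_{m'}$. This is $\sum\min(a,a')$, summed over the terms $[a]$ of $\ch T_m$ and $[a']$ of $\ch T_{m'}$. By \eqref{eq:donkin},
\begin{equation}\label{eq:scale}
\dim\Hom_{\mathbb G_a}(T_{qm},T_{qm'})=q\dim\Hom_{\mathbb G_a}(T_m,T_{m'}).
\end{equation}

Our main external input is the following. It is proved over algebraically closed fields, and descends to $\bK$ by the Noether--Deuring theorem.

\begin{theorem}[{\cite[Theorem A]{cf2}; see also \cite{sh}}]\label{th:cf}
For every finite-dimensional $\bK E'$-module $N$, the module $N\otimes T_{p^{s-1}}$ is a direct sum of modules $T_m$ with $p^{s-1}\le m\le p^s$.
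\end{theorem}

The direct sums of these $T_m$ therefore form a tensor ideal $\cP$ in the category of $\bK E'$-modules. Characters identify the split Grothendieck group of $\cP$, modulo free modules, with the quotient of ideals $([p^{s-1}])/([p^s])$ in $\bZ[z+z^{-1}]$. This is a free module of rank one over
\begin{equation*}
R_s:=\bZ[z+z^{-1}]\big/\bigl([p^s]/[p^{s-1}]\bigr).
\end{equation*}
Since $N\otimes-$ commutes with $T_2\otimes-$, it acts as multiplication by an element $\rho(N)\in R_s$. The map $\rho$ respects sums and tensor products, and $\rho(N^*)=\rho(N)$.

Let $\delta(N)$ be the value of $\rho(N)$ at $\zeta_s=e^{\pi i/p^s}$. The numbers $w_m=\ch T_m(\zeta_s)$, $p^{s-1}\le m<p^s$, are positive, and
\begin{equation}\label{eq:eigen}
N\otimes T_m\cong\bigoplus_{m'<p^s}T_{m'}^{\,a_{mm'}}\oplus(\text{free})\quad\Longrightarrow\quad\sum_{m'}a_{mm'}w_{m'}=\delta(N)\,w_m.
\end{equation}
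In particular $c(N\otimes T_{p^{s-1}})\asymp\delta(N)$, uniformly in $N$.

\subsection{A complete family}

We now put the induced Steinberg modules of all subgroups of $E$ into one projective family. Let $\Fr$ be the pointwise $p$th power on $\Hom(E,k)$. Let $\fX$ be the projective variety of complete flags
\begin{equation*}
0=U_0\subset U_1\subset\dots\subset U_r=\Hom(E,k),\qquad\Fr(U_i)\subseteq U_{i+1}\quad(i<r),
\end{equation*}
familiar from Deligne--Lusztig theory. Define $\sigma:\fX\to\bP(E)$ by $\sigma(U_\bullet)=U_{r-1}^\perp$.

The map $\sigma$ is onto. Indeed, starting from any $U_{r-1}$, one can choose $U_i\subseteq U_{i+1}\cap\Fr^{-1}U_{i+1}$ by descending induction, because both spaces are hyperplanes in $\Fr^{-1}U_{i+2}$.

A {\it lattice} on a variety will mean a vector bundle $\cZ$ with a linear action of $E$. We write $\cZ|_y$ for its fiber at $y$.

\begin{lemma}\label{le:family}
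There is a lattice $\cS$ on $\fX$ with the following property. For every geometric point $y$ we have $\supp\cS|_y=\{\sigma(y)\}$ and
\begin{equation*}
\cS|_y\cong\Ind_{E_y}^E T_{p^{s-1}}
\end{equation*}
for a subgroup $E_y$ of some rank $s\ge1$ and an embedding $\lambda_y$ of $E_y$ in the additive group.
\end{lemma}
\begin{proof}
Locally on $\fX$ choose a basis $\xi_1,\dots,\xi_r$ adapted to the flag, and give $\xi_i$ weight $p^{i-1}$. The $\xi_i$ generate the algebra of $\cO$-valued functions on $E$. Rewriting $\xi_i^p$ as a linear combination of the $\xi_j$ lowers the degree of a monomial and does not raise its weight. So the $p^r$ monomials with exponents $<p$ span this algebra, and hence form a basis.

Let $\cS$ be the span of the monomials of weight $<p^{r-1}$. It is independent of the adapted basis and stable under translation. Locally,
\begin{equation*}
\cS\cong\bigotimes_{i<r}\langle1,\xi_i,\dots,\xi_i^{p-1}\rangle.
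\end{equation*}
On the $i$th factor, $u_x$ acts as $\xi_i(x)\,d/d\xi_i$ plus terms that lower the degree further. That factor thus has support $\xi_i^\perp$, and $\cS|_y$ has support $U_{r-1}^\perp$.

Now work over the algebraically closed field $\bK$ of $y$. Let $j<r$ be maximal such that $U_j$ is $\Fr$-stable. Then $U_j=\Hom(E/E_y,\bK)$ for a subgroup $E_y$ of rank $s=r-j$. For $j<i<r$ we have $U_{i+1}=U_i+\Fr U_i$, so we may take $\xi_{j+i}=\xi^{p^{i-1}}$ with $\xi=\xi_{j+1}$. Since $U_r$ separates points, $\lambda_y:=\xi|_{E_y}$ is injective. The fiber $\cS|_y$ consists of the functions which on each coset of $E_y$ are polynomials in $\xi$ of degree $<p^{s-1}$. This is the stated induced module.
\end{proof}

Note that $\sigma(y)\in\bP(E_y)$. If $E_y=E$, then $\lambda_y$ is a generator of $U_1$, so it is defined over the residue field of $y$. Let $\rho_y(N)$ and $\delta_y(N)$ be the invariants of \S\ref{ss:tilt} for $N|_{E_y}$. Then
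\begin{equation}\label{eq:fiber}
c(M^{\otimes n}\otimes\cS|_y)\asymp\delta_y(M)^n.
\end{equation}

\begin{lemma}\label{le:supp}
Let $X$ be an integral projective variety mapping to $\fX$, and write $\cS$ and $\sigma$ for the pullbacks to $X$.
\begin{enumerate}[(a)]
\item For a coherent sheaf $\cF$ with an $E$-action, $\supp R\Gamma(\cS\otimes\cF)\subseteq\sigma(\supp\cF)$.
\item There is a sum $\cG$ of line bundles such that $\supp R\Gamma(\cZ\otimes\cG)\supseteq\supp\cZ|_y$ for every lattice $\cZ$ and every smooth closed point $y\in X$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Filtering $\cF$, we may assume that $E$ acts trivially on it. If $x\notin\sigma(\supp\cF)$, Nakayama's lemma shows that $\cS$ is locally free over $\cO[u_x]/(u_x^p)$ near $\supp\cF$. A finite \v Cech complex of $\cS\otimes\cF$ then consists of free $k[u_x]/(u_x^p)$-modules.

(b) Take a sum of line bundles that generates the perfect complexes on $X$ as a thick subcategory \cite{orl}. It generates the skyscraper sheaf at $y$, so $R\Gamma(\cZ\otimes\cG)$ generates $\cZ|_y$.
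\end{proof}

\subsection{Local finiteness along curves}

Theorem~\ref{th:cf} says that only finitely many indecomposables occur in the fibers of the $M^{\otimes n}\otimes\cS$ at a given point. We need a similar statement over local rings, including at the points where $E_y$ drops.

\begin{proposition}\label{pr:finite}
Let $C$ be a smooth projective curve mapping to $\fX$, with generic point $\eta$. Suppose that $E_\eta=E$ and that $\delta_y(M)=\delta_\eta(M)$ for all $y\in C$. Put
\begin{equation*}
N_n=M^{\otimes n}\otimes(k\oplus\Omega k),\qquad\cZ_n=N_n\otimes\cS.
\end{equation*}
Then for some $n_0$, every stalk of every $\cZ_n$ is a summand of a finite sum of copies of the corresponding stalk of $\cZ_0\oplus\dots\oplus\cZ_{n_0}$.
\end{proposition}
\begin{proof}
Fix a closed point $y$. Let $s$ be the rank of $E_y$ and $q=p^{r-s}$. Let $H$ be one of the modules $N_n$ or $N_m^*\otimes N_n$.

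{\bf Step 1: $\rho_\eta(H)$ is obtained from $\rho_y(H)$ by the substitution $z\mapsto z^q$.} As a polynomial in $z+z^{-1}$, the quotient $[p^s]/[p^{s-1}]$ has the simple roots $2\cos(\pi j/p^s)$ with $0<j<p^s$ and $p\nmid j$. By Galois conjugation, an element of $R_s$ is determined by its value at $\zeta_s$ if $p=2$, and by its values at $\pm\zeta_s$ if $p$ is odd.

Since $\Omega k\otimes-$ permutes the non-free indecomposables of $\cP$, the element $\rho(\Omega k)$ has finite order. Its values at these points are therefore $\pm1$, and the value at $\zeta_s$ is $1$ by \eqref{eq:eigen}. Hence $\delta_y(H)=\delta_\eta(H)$, which proves the claim for $p=2$.

Let $p$ be odd. Comparing dimensions in $\Omega k\otimes T_{p^{s-1}}$ modulo $p^s$ shows that a polynomial representing $\rho(\Omega k)$ has value $\equiv-1\pmod p$ at $z=1$. Now $-\zeta_s$ is a root of unity of $p$-power order, so it is congruent to $1$ modulo the prime above $p$. The value of $\rho(\Omega k)$ at $-\zeta_s$ is thus $-1$, and $\rho_y(H)$ vanishes there. Likewise $\rho_\eta(H)$ vanishes at $-\zeta_r$. Since $(\pm\zeta_r)^q=\pm\zeta_s$, the claim follows.

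{\bf Step 2: the decompositions match.} Write $H\otimes T_{p^{s-1}}\cong\bigoplus_{j\le p^s}T_j^{\,a_j}$ over $E_y$. By Step 1 and \eqref{eq:donkin},
\begin{equation}\label{eq:match}
H\otimes\cS|_y\cong\bigoplus_j\bigl(\Ind_{E_y}^ET_j\bigr)^{a_j},\qquad H\otimes\cS|_\eta\cong\bigoplus_jT_{qj}^{\,a_j}.
\end{equation}
The free parts ($j=p^s$) match because the two sides have the same dimension. The restriction of $\cS|_y$ to $E_y$ is $q$ copies of $T_{p^{s-1}}$. Frobenius reciprocity, \eqref{eq:homga} and \eqref{eq:scale} therefore give
\begin{equation*}
\dim\Hom_E(\cS|_y,H\otimes\cS|_y)=q\sum_ja_j\dim\Hom_{\mathbb G_a}(T_{p^{s-1}},T_j)=\dim\Hom_E(\cS|_\eta,H\otimes\cS|_\eta).
\end{equation*}

{\bf Step 3: lifting.} Over the discrete valuation ring $\cO_{C,y}$, the $E$-maps $\cZ_m\to\cZ_n$ form a saturated submodule of all linear maps. Its reduction embeds in $\Hom_E(\cZ_m|_y,\cZ_n|_y)$, and by Step 2 it is the whole space. So every $E$-map between these fibers lifts to the stalks.

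Choose $n_0$ so that every $T_j$ occurring in some $\cZ_n|_\eta$ already occurs for an $n\le n_0$. By \eqref{eq:match}, $\cZ_n|_y$ is a summand of a sum of copies of $\bigoplus_{m\le n_0}\cZ_m|_y$. Lift the inclusion and the projection. Their composite is the identity on the fiber, so it is an automorphism of the stalk.
\end{proof}

\section{Polynomial corrections}\label{se:poly}

Until Theorem~\ref{th:order}, $M$ is a non-projective $kE$-module and $\gamma=\gamma_E(M)$. Recall that $c_n\ge\gamma^n\ge1$ \cite[Theorem 1.2]{bs}.

\subsection{Induction on the support}

For a closed point $x=\sigma(y)$ of $\bP(E)$ put $\gamma_x=\delta_y(M)$. By \eqref{eq:fiber} we have $c_n(\{x\})\asymp\gamma_x^n$. Hence $\gamma_x\le\gamma$, and $\gamma_x$ does not depend on $y$ or on the subgroup over which it is computed. The {\it dominant locus} $\Delta(M)$ is the closure of $\{x:\gamma_x=\gamma\}$. It lies in $\supp M$, so its dimension is at most $\cx(M)-1$.

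Let $Y\subseteq\bP(E)$ be irreducible, closed and of positive dimension. When studying $c_n(Y)$, we replace $E$ by the smallest subgroup whose projective space contains $Y$, keeping the original value of $\gamma$. We then choose an integral closed subvariety $Y'\subseteq\fX$ that maps generically finitely onto $Y$. Its generic point $\eta$ has $E_\eta=E$. Put $\delta(Y)=\delta_\eta(M)$. By \eqref{eq:fiber} and the semicontinuity of $c$,
\begin{equation}\label{eq:semi}
\delta(Y)\le\gamma_x\le\gamma\quad\text{for all closed }x\in Y.
\end{equation}

\begin{proposition}\label{pr:dev}
There are a closed subset $Y_0\subsetneq Y$ and a sequence $v_n\asymp c_n(Y)$ with
\begin{equation*}
v_{n+1}\le\delta(Y)\,v_n+O(c_n(Y_0)).
\end{equation*}
\end{proposition}
\begin{proof}
For $p^{r-1}\le m<p^r$ choose a torsion-free coherent sheaf $\cT_m$ on $Y'$, with an $E$-action and generic fiber $T_m$. Take $\cT_{p^{r-1}}=\cS$. With $\cG$ as in Lemma~\ref{le:supp}, put
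\begin{equation*}
Q_m=R\Gamma(Y',\cS\otimes\cT_m\otimes\cG),\qquad v_n=\max_m c(M^{\otimes n}\otimes Q_m)/w_m.
\end{equation*}
By that lemma all $Q_m$ are supported in $Y$, and $Q_{p^{r-1}}$ has support $Y$. So $v_n\asymp c_n(Y)$.

Let $a_{mm'}$ be as in \eqref{eq:eigen} for $N=M$. The sheaves $M\otimes\cT_m$ and $\bigoplus\cT_{m'}^{\,a_{mm'}}\oplus(\cO\otimes\text{free})$ have isomorphic generic fibers. They therefore have a common $E$-stable subsheaf with torsion quotients. Let $Y_0$ be the image of the supports of all these quotients. Applying $R\Gamma(\cS\otimes-\otimes\cG)$ and using Lemmas~\ref{le:tri} and~\ref{le:supp}(a), we get
\begin{equation*}
c(M^{\otimes(n+1)}\otimes Q_m)\le\sum_{m'}a_{mm'}\,c(M^{\otimes n}\otimes Q_{m'})+O(c_n(Y_0)).
\end{equation*}
Now apply \eqref{eq:eigen}.
\end{proof}

\subsection{Slopes}

Limit laws for Harder--Narasimhan slopes are familiar for ordinary vector bundles; see \cite{chen,gri}. In our situation the fibers are objects of $\Ver_{p^r}$, and tensor products are respected only up to a bounded error.

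\begin{proposition}\label{pr:curve}
If $Y$ is a curve with $\delta(Y)=\gamma$, there is an $\alpha(Y)\in\{0,\frac12,1\}$ such that
\begin{equation*}
c_n(Y)=O(n^{\alpha(Y)}\gamma^n)\qquad\text{and}\qquad n^{\alpha(Y)}\gamma^n=O(c_n).
\end{equation*}
\end{proposition}
\begin{proof}
Let $C$ be the normalization of $Y'$, let $\bK=k(C)$, and take $\cP$ and $F$ over $\bK$. By \eqref{eq:semi}, Proposition~\ref{pr:finite} applies.

For a lattice $\cT$, let $\langle\cT\rangle$ be the class of lattices each of whose stalks is a summand of a finite sum of copies of the stalk of $\cT$. By that proposition we can choose a self-dual $\cT$ such that
\begin{itemize}
\item $\cT|_\eta$ lies in $\cP$ and has every indecomposable of $\cP$ as a summand;
\item $\langle\cT\rangle$ contains all $\cZ_n$ and $\cZ_m\otimes\cZ_n$, and hence also their duals.
\end{itemize}
Below, $\cZ$ ranges over $\langle\cT\rangle$, and no constant or divisor depends on $\cZ$. We write $F\cZ$ for $F(\cZ|_\eta)$. For decreasing filtrations indexed by $\bR$, the sign $\sim$ means that each is contained in a constant shift of the other.

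{\bf Step 1: integral structures.} Let $\Phi$ be a linear functor from $\cP$ to finite-dimensional $\bK$-spaces. An {\it integral structure} on $\Phi$ assigns to each $\cZ$ a vector bundle $\Lambda(\cZ)$ with generic fiber $\Phi(\cZ|_\eta)$, in such a way that $E$-maps between stalks of lattices induce maps between the stalks of these bundles. Integral structures pass to subfunctors and quotients, by taking intersections and images.

Any two integral structures $\Lambda_1,\Lambda_2$ on $\Phi$ satisfy
\begin{equation}\label{eq:comm}
\Lambda_1(\cZ)\subseteq\Lambda_2(\cZ)(B)\quad\text{for a fixed divisor }B.
\end{equation}
Indeed, choose $B$ for $\cZ=\cT$. It works for all $\cZ$, because the identity of a stalk of $\cZ$ is a sum of maps that factor through the stalk of $\cT$.

{\bf Step 2: a filtration of $F\cZ$.} The object $P=F\cT$ is a projective generator of $\Ver_{p^r}$. Put $\omega=\Hom(P,-)$, and let $W(\cZ)$ be the image of the sheaf $\mathcal Hom_E(\cT,\cZ)$ in $\omega(F\cZ)$. Since $F$ is full, $W$ is an integral structure on $\omega F$.

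Let $\Fil^t\cZ\subseteq F\cZ$ be the sum of the images of the elements of $W(\cZ)^{\ge t}$. Then $\omega(\Fil^t\cZ)=W(\cZ)^{\ge t}\cdot\End(P)$. The members of a basis of $\End(P)$ lift to rational endomorphisms of $\cT$, so they act on $W(\cZ)$ with bounded poles. By (H1),
\begin{equation}\label{eq:fil}
\omega(\Fil^t\cZ)\sim W(\cZ)^{\ge t}.
\end{equation}
More generally, $\omega'(\Fil^t\cZ)\sim\Lambda(\cZ)^{\ge t}$ for any exact functor $\omega'$ from $\Ver_{p^r}$ to finite-dimensional $\bK$-spaces and any integral structure $\Lambda$ on $\omega'F$. To see this, write $\omega'\oplus\omega''\cong\omega^{\oplus a}$, choose an integral structure $\Lambda''$ on $\omega''F$, and compare $\Lambda\oplus\Lambda''$ with $W^{\oplus a}$ using \eqref{eq:comm}.

{\bf Step 3: duals and tensor products.} Apply the last statement to the faithful exact functor $\omega'(X)=\omega(X^*)^*$ and to $\Lambda(\cZ)=W(\cZ^*)^*$. By (H2) and \eqref{eq:fil},
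\begin{equation}\label{eq:dual}
\Fil^t\cZ\sim(\Fil^{-t}\cZ^*)^\perp.
\end{equation}

Next choose finitely many maps $f_i:\cT|_\eta\to\cT|_\eta\otimes\cT|_\eta$ such that the $F(f_i)$ are jointly surjective. Each pairing $(\phi,\psi)\mapsto(\phi\otimes\psi)F(f_i)$ maps $W(\cZ)\otimes W(\cZ')$ to $W(\cZ\otimes\cZ')$ with bounded poles. By (H3),
\begin{equation*}
\Fil^t\cZ\otimes\Fil^u\cZ'\subseteq\Fil^{t+u-O(1)}(\cZ\otimes\cZ').
\end{equation*}
This holds for the pair $\cZ_m,\cZ_n$ and for the pair of their duals. Taking annihilators in the second case gives the reverse inclusion of filtrations, by \eqref{eq:dual}. So $\Fil(\cZ_m\otimes\cZ_n)$ is $\sim$ to the tensor product of the filtrations $\Fil\cZ_m$ and $\Fil\cZ_n$.

Define probability measures by
\begin{equation*}
\mu_n([t,\infty))=\FPdim(\Fil^t\cZ_n)/\FPdim(F\cZ_n).
\end{equation*}
The Frobenius--Perron dimension is additive and multiplicative, so the measure of a tensor product filtration is the convolution. As $\cZ_m\otimes\cZ_n\cong\cZ_{m+n}\otimes\cZ_0$, the quantile functions of $\mu_m*\mu_n$ and $\mu_{m+n}*\mu_0$ differ by a bounded amount. Since $\mu_0$ has finite support, Lemma~\ref{le:walk} applies. This defines $\alpha=\alpha(Y)$.

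We have $\dim\omega(X)\asymp\FPdim X$ on $\Ver_{p^r}$, and $\FPdim F\cZ_n\asymp\gamma^n$ by \eqref{eq:eigen}. Thus (H4), \eqref{eq:fil} and \eqref{eq:dual} yield
\begin{equation}\label{eq:size}
n^\alpha\gamma^n\ \asymp\ \gamma^n+h(W(\cZ_n))\ \asymp\ \gamma^n+h^1(W(\cZ_n))+h^1(W(\cZ_n^*)).
\end{equation}

{\bf Step 4: the lower bound.} For a lattice $\cF$, let $\hat\cH^j(\cF)$ be its Tate cohomology sheaves, which are coherent. Covering $C$ by two affine open sets gives exact sequences
\begin{equation}\label{eq:ses}
0\to H^1(C,\hat\cH^{j-1}(\cF))\to\hat H^j(E,R\Gamma\cF)\to H^0(C,\hat\cH^j(\cF))\to0.
\end{equation}
Since $F$ kills free modules, $\hat\cH^0(\cT^*\otimes\cZ)$ surjects onto $W(\cZ)$. Hence
\begin{equation*}
h^1(W(\cZ))\le\dim\hat H^1\bigl(E,R\Gamma(\cT^*\otimes\cZ)\bigr).
\end{equation*}
For $\cZ=\cZ_n$ or $\cZ_n^*$, the object on the right is $M^{\otimes n}$ or its dual, tensored with a fixed object. So the right-hand side is $O(c_n)$, and \eqref{eq:size} gives $n^\alpha\gamma^n=O(c_n)$.

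{\bf Step 5: the upper bound.} By Lemma~\ref{le:supp}, $c_n(Y)\asymp c(R\Gamma(\cZ_n\otimes\cG))$. By \eqref{eq:tate} and \eqref{eq:ses}, it suffices to bound $h(\hat\cH^j(\cZ_n)\otimes\cG)$ for $j=-1,0$. These sheaves have rank $O(\gamma^n)$, so we may ignore $\cG$.

The torsion of $\hat\cH^j(\cZ_n)$ is killed by the annihilator of the torsion of $\hat\cH^j(\cT)$. By universal coefficients, it needs at most $\dim\hat H^j(E,\cZ_n|_y)=O(\gamma^n)$ generators at a point $y$. Its length is therefore $O(\gamma^n)$.

The torsion-free quotients of the $\hat\cH^j(\cZ)$ form an integral structure on $\hat H^j(E,-)$. Regard linear functors on $\cP$ as $\End(\cT|_\eta)$-modules. Our functor vanishes on free modules, so its composition factors are the simple functors attached to non-free $T_m$. These are the simple modules of the quotient algebra $\End(P)$. That algebra is self-injective, since projectives in a finite tensor category are injective. So each composition factor is both a subfunctor and a quotient of the regular module $\omega F$.

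Let $\Lambda$ be the induced integral structure on a composition factor. By \eqref{eq:comm} there are an injection $\Lambda(\cZ)(-B)\to W(\cZ)$ and a generic surjection $W(\cZ)(-B)\to\Lambda(\cZ)$, for a fixed $B$. The first bounds $h^0$ and the second bounds $h^1$, so
\begin{equation*}
h(\Lambda(\cZ_n))\le h(W(\cZ_n))+O(\gamma^n).
\end{equation*}
Summing over the composition factors and using \eqref{eq:size} finishes the proof.
\end{proof}

\subsection{The order of growth}

\begin{theorem}\label{th:elab}
Let $M$ be a non-projective $kE$-module with $\dim\Delta(M)\le d$, where $d\ge0$. Then $c_n=O(n^d\gamma^n)$. If $d\le1$, then $c_n\asymp n^\alpha\gamma^n$ for some $\alpha\in\{0,\frac12,1\}$.
\end{theorem}
\begin{proof}
We show that $c_n(Y)=O(n^{\min(\dim Y,d)}\gamma^n)$ by induction on $\dim Y$. We may take $Y$ irreducible, and for points the claim is $\gamma_x\le\gamma$. In positive dimension we sum the recursion of Proposition~\ref{pr:dev}.
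\begin{itemize}
\item If $\delta(Y)<\gamma$, the sum is geometric, and the bound for $Y_0$ passes to $Y$ unchanged.
\item If $\delta(Y)=\gamma$, the exponent increases by at most one. In this case $Y\subseteq\Delta(M)$ by \eqref{eq:semi}, so $\dim Y\le d$.
\end{itemize}
Taking $Y=\bP(E)$ proves the first claim.

Suppose $d\le1$. Let $\alpha$ be the largest $\alpha(Y)$ over the curves with $\delta(Y)=\gamma$, or $0$ if there are none. Proposition~\ref{pr:curve} and $c_n\ge\gamma^n$ give the lower bound. For the upper bound, run the same induction with the estimate $c_n(Y)=O(n^\alpha\gamma^n)$. The second case now occurs only for curves, where Proposition~\ref{pr:curve} supplies that estimate.
\end{proof}

\begin{theorem}\label{th:order}
Let $M$ be a non-projective module over a finite group $G$. Then $\gamma^n\le c_n=O(n^{\cx(M)-1}\gamma^n)$. If $\cx(M)\le2$, then $c_n\asymp n^\alpha\gamma^n$ for some $\alpha\in\{0,\frac12,1\}$.
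\end{theorem}
\begin{proof}
The inequality $\gamma^n\le c_n$ is in \cite[Theorem 1.2]{bs}. By a theorem of Carlson \cite[Theorem 7.1]{bs}, $c_n^G(M)\asymp\max_Ec_n^E(M)$, where $E$ runs over the elementary abelian $p$-subgroups of $G$. Apply Theorem~\ref{th:elab} with $d=\cx(M)-1$ to each non-projective restriction.
\end{proof}

\section{Invariant sequences for modules attached to line bundles}\label{se:real}

\subsection{From sheaves to modules}

Let $r\ge2$, $S=k[x_1,\dots,x_r]$ and $\bP^{r-1}=\mathrm{Proj}\,S$. For a bounded complex $\cF$ of coherent sheaves on a projective variety mapping to $\bP^{r-1}$, put
\begin{equation*}
A^m(\cF)=\bigoplus_{i+2j=m}\mathbb H^i(\cF(j)),\qquad a^m(\cF)=\dim A^m(\cF).
\end{equation*}
Below, $K$ denotes a bounded complex of finitely generated graded free $S$-modules. We apply $A^m$ to its sheafification, and write $\rk K$ for the alternating sum of its ranks.

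The idea of replacing $S(j)$ by $\Omega^{-2j}k$ is a version of the Bernstein--Gelfand--Gelfand correspondence, used in \cite{bp} to realize vector bundles. We need it in a form that respects tensor products and computes cores.

\begin{proposition}\label{pr:psi}
There is a triangulated functor $\Psi$ from such complexes to the stable category of $kE$, with $\Psi(S(j))\cong\Omega^{-2j}k$, $\Psi(K\otimes_SK')\cong\Psi K\otimes\Psi K'$ and
\begin{equation}\label{eq:core}
c(\Psi K)=\rk K+|E|\sum_{l=0}^{r-1}\binom{r-1}{l}a^{-l-1}(K).
\end{equation}
\end{proposition}
\begin{proof}
{\bf Step 1: construction.} Consider the periodic free resolution of $k$ over a cyclic group $\langle g\rangle$ of order $p$, with generators $e_n$. The $(a,b)$-component of the diagonal of \cite[XII.7]{ce} sends $e_{a+b}$ to
\begin{equation*}
e_a\otimes e_b\ \ (a\text{ even}),\qquad e_a\otimes ge_b\ \ (a\text{ odd},\ b\text{ even}),\qquad\sum_{0\le i<j<p}g^ie_a\otimes g^je_b\ \ (a,b\text{ odd}).
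\end{equation*}
These formulas depend only on the parities of $a$ and $b$. So the diagonal intertwines the chain map $e_n\mapsto e_{n-2}$ with the same map on either tensor factor.

Dualize, and take the tensor product over the $r$ cyclic factors of $E$. We obtain an injective resolution $I$ of $k$ such that
\begin{itemize}
\item $S$ acts on $I$ by chain maps, with each $x_i$ of degree $2$, and $I$ is free as a graded $S$-module;
\item there is an $S$-bilinear quasi-isomorphism $I\otimes I\to I$;
\item $I^E\cong S\otimes\Lambda$ with zero differential, where $\dim\Lambda^l=\binom rl$.
\end{itemize}
Regard $K$ as a dg $S$-module, placing internal degree $j$ of $K^i$ in total degree $i+2j$. Put $\Psi K=K\otimes_SI$. This is a finite iterated extension of shifts of $I$, so it lies in $D^b(kE)$. The product on $I$ induces a map $\Psi K\otimes\Psi K'\to\Psi(K\otimes_SK')$. It is a quasi-isomorphism, by induction on the numbers of generators.

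{\bf Step 2: Tate cohomology.} We claim that, naturally in $K$,
\begin{equation}\label{eq:psitate}
\hat H^m(E,\Psi K)\cong\bigoplus_l\Lambda^l\otimes A^{m-l}(K).
\end{equation}
This is a form of the local cohomology theorem of \cite{green}, and we give a direct proof. Let $\hat I\supset I$ be a complete resolution of $k$. Put $J=(\hat I\otimes I)^E$, totalized with direct sums, with $S$ acting on the second factor. Then $K\otimes_SJ$ computes $\hat H^*(E,\Psi K)$. Let $\check C$ be the \v Cech complex $\bigoplus S_{x_i}\to\bigoplus S_{x_ix_j}\to\cdots$, and consider the maps of dg $S$-modules
\begin{equation*}
J\longrightarrow\check C\otimes_SJ\longleftarrow\check C\otimes_SI^E,
\end{equation*}
the second induced by $k\to\hat I$. Both are quasi-isomorphisms.
\begin{itemize}
\item The fiber of the first is a direct limit of complexes $K_e\otimes_SJ$, with $K_e$ a Koszul complex on $x_1^e,\dots,x_r^e$. These are acyclic, because $\Psi K_e$ is quasi-isomorphic to a shift of $I/(x_1^e,\dots,x_r^e)I$, a bounded complex of free $kE$-modules.
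\item The cone of $I^E\to J$ has cohomology $\hat H^{<0}(E,k)$. Each $x_i$ acts locally nilpotently on this, so $\check C$ kills the cone.
\end{itemize}
Since $H^m(K\otimes_S\check C)=A^m(K)$, this proves \eqref{eq:psitate}.

{\bf Step 3: cores.} Let $\epsilon(K)$ be $c(\Psi K)$ minus the second term on the right of \eqref{eq:core}. Let $f:K\to K'$ have cone $K''$, and put $b_m=\rk A^m(f)$. Lemma~\ref{le:tri}, \eqref{eq:psitate} and the long exact sequence give
\begin{align*}
c(\Psi K')+c(\Psi K[1])-c(\Psi K'')&=|E|\textstyle\sum_l\binom rl b_{-l},\\
a^m(K')+a^m(K[1])-a^m(K'')&=b_m+b_{m+1}.
\end{align*}
By Pascal's rule, $\epsilon$ is additive on triangles. We have $a^m(S)=0$ for $-r\le m\le-1$, so $\epsilon(S)=1$. Moreover $\epsilon(S(j))=\epsilon(S[2j])=1$. Hence $\epsilon=\rk$.
\end{proof}

\subsection{The realization theorem}

Let $\iota:Z\hookrightarrow\bP^{r-1}$ be a smooth irreducible closed subvariety of dimension $d\ge1$ and codimension $\kappa$, with normal bundle $\cN$ and hyperplane class $H$. Given a line bundle $D$ on $Z$, choose a direct sum $\cV$ of $v$ line bundles such that
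\begin{equation}\label{eq:drift}
D=\tfrac1v\det\cV-\tfrac12\det\cN+\tfrac\kappa4H\quad\text{in }\mathrm{Pic}(Z)\otimes\mathbb Q.
\end{equation}
For instance, one can take $\cV=D^{\oplus3}\oplus\bigl(D\otimes(\det\cN)^{\otimes2}(-\kappa)\bigr)$. Let $K$ be a finite free resolution of a finitely generated graded module with sheaf $\iota_*\cV$, and put $M=\Psi K$.

\begin{theorem}\label{th:real}
The module $M$ has complexity $d+1$ and growth rate $\gamma=2^\kappa v$, and
\begin{equation*}
c_n/\gamma^n=2^{d-1}|E|\;h(Z,D^{\otimes n})+O(n^{d-1/2}\log n).
\end{equation*}
\end{theorem}
\begin{proof}
Write $\gamma$ for $2^\kappa v$; we check at the end that this is the growth rate. Let $\cC$ be the restriction to $Z$ of the sheafification of $K$. Its cohomology sheaf in degree $-t$ is $\cV\otimes\bigwedge^t\cN^*$, and the ranks of these sheaves add up to $\gamma$. By the projection formula,
\begin{equation*}
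a^m(K^{\otimes n})=a^m(\cF_n),\qquad\cF_n:=\cV\otimes\cC^{\otimes(n-1)}.
\end{equation*}
By \eqref{eq:core}, we have to estimate these numbers for $-r\le m\le-1$. Note that a sheaf placed in degree $-t$ contributes to $a^m$ only through the twists $j=t/2+O(1)$.

{\bf Step 1: a filtration by words.} Choose a birational morphism $\pi:Z'\to Z$, with $Z'$ integral and projective, on which the cohomology sheaves of $\cC$ acquire complete flags of subbundles. The closure of a rational section of the product of their flag bundles will do. The cone of $\cO_Z\to R\pi_*\cO_{Z'}$ is supported in dimension $<d$. Filtering $\cC$ by its cohomology sheaves and using Lemma~\ref{le:bundles}(a), we see that pulling back changes $a^m(\cF_n)$ by $O(n^{d-1}\gamma^n)$. From now on we work on $Z'$.

Refine the canonical filtration of $\cC$ to a filtration $\cC_1\subset\dots\subset\cC_\gamma=\cC$ by complexes of subbundles, with $\gr_a\cC$ quasi-isomorphic to a shifted line bundle $\cL_a[t_a]$. We have
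\begin{equation*}
\sum_a\cL_a=2^\kappa\det\cV-2^{\kappa-1}v\det\cN,\qquad\sum_at_a=2^{\kappa-1}v\kappa.
\end{equation*}
Thus \eqref{eq:drift} says that
\begin{equation}\label{eq:mean}
\frac1\gamma\sum_a\Bigl(\cL_a+\frac{t_a}2H\Bigr)=D.
\end{equation}

For a word $w$ of length $n-1$ in the letters $1,\dots,\gamma$, put $\cL_w=\bigotimes\cL_{w_i}$ and $t_w=\sum t_{w_i}$, and call $\sum w_i$ its {\it weight}. The complex $\cF_n$ is filtered by weight, and
\begin{equation}\label{eq:gr}
\gr\cF_n\simeq\bigoplus_w\cV\otimes\cL_w[t_w].
\end{equation}

Put $\varrho=\sqrt n\log n$. Call $w$ {\it typical} if the number of occurrences of each letter is within $\varrho$ of $(n-1)/\gamma$. By Hoeffding's inequality there are $O(\gamma^n/n)$ other words. By Lemma~\ref{le:bundles}(a), they contribute $O(n^{d-1}\gamma^n)$ in total to any fixed $a^m(\gr\cF_n)$.

{\bf Step 2: there is little cancellation.} We claim that
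\begin{equation}\label{eq:degen}
a^m(\cF_n)=a^m(\gr\cF_n)+O(\varrho n^{d-1}\gamma^n).
\end{equation}
The weights of the typical words lie in an interval of length $O(\varrho)$. By Step 1, we may replace $\cF_n$ by its subquotient $\cF$ with weights in that interval. Clearly $a^m(\cF)\le a^m(\gr\cF)$.

For the other direction, let $B$ be an effective Cartier divisor on $Z'$ with affine complement $U$. Over $U$ all exact sequences of vector bundles split. So there is an isomorphism of filtered complexes $\phi:\gr\cC|_U\to\cC|_U$ that induces the identity on the graded pieces. With respect to local splittings of the filtration, $\phi$ and $\phi^{-1}$ are unitriangular, and their off-diagonal entries have poles bounded by $b_0B$ for some $b_0$.

A component of $\phi^{\otimes(n-1)}$ that lowers the weight by $e$ involves at most $e$ off-diagonal entries. Its poles are therefore bounded by $eb_0B$, and the same holds for the inverse. Hence, for some $b=O(\varrho)$, we obtain maps of complexes
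\begin{equation*}
(\gr\cF)(-bB)\longrightarrow\cF\longrightarrow(\gr\cF)(bB)
\end{equation*}
whose composite is the natural inclusion. So $a^m(\cF)$ is at least the rank of that inclusion on $A^m$. Apply Lemma~\ref{le:bundles}(a) to $\cO_B$, for each word and each of the $2b$ intermediate twists. It shows that this rank is $a^m(\gr\cF)-O(bn^{d-1}\gamma^n)$, proving \eqref{eq:degen}.

{\bf Step 3: the typical words.} Let $w$ be typical, let $j=t_w/2+O(1)$, and let $\cL$ be one of the line bundle summands of $\cV$. All line bundles involved lie in a fixed finitely generated subgroup of $\mathrm{Pic}(Z')$. By \eqref{eq:mean}, $\cL\otimes\cL_w(j)$ differs from $D^{\otimes n}$ by a product of $O(\varrho)$ generators and their inverses. Lemma~\ref{le:bundles}(b) and the comparison of $Z'$ with $Z$ in Step 1 give
\begin{equation*}
h^i(Z',\cL\otimes\cL_w(j))=h^i(Z,D^{\otimes n})+O(\varrho n^{d-1}).
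\end{equation*}
For given $i$ and $w$, such a term occurs in $a^{-l-1}$ exactly when $l$ has a prescribed parity. The corresponding coefficients $\binom{r-1}l$ add up to $2^{r-2}$. There are $v\gamma^{n-1}=2^{-\kappa}\gamma^n$ pairs $(\cL,w)$, and $r-2-\kappa=d-1$. Since $|\rk K^{\otimes n}|\le\gamma^n$, formula \eqref{eq:core} yields the stated estimate for $c_n$.

{\bf Step 4: growth rate and complexity.} The estimate shows that $\gamma_E(M)\le\gamma$. Let $K_z$ resolve the skyscraper sheaf at a point $z\in Z$. By \eqref{eq:core}, $c(M^{\otimes n}\otimes\Psi K_z)=2^{r-2}|E|\gamma^n$, so $\gamma_E(M)\ge\gamma$. Finally, $\Omega^{2j}M\cong\Psi(K(-j))$ has dimension $\asymp j^d$, by \eqref{eq:core} and Serre duality. So $\cx(M)=d+1$.
\end{proof}

\section{Examples}\label{se:ex}

\subsection{The three exponents}

Over $E=(\bZ/p)^2$ we have $\dim\Omega^jk\asymp1+|j|$. The modules $k$, $\Omega k\oplus\Omega^{-1}k$ and $\Omega k$ therefore have $\alpha=0$, $\frac12$ and $1$ respectively; these are special cases of \cite{meng}. So each alternative in Theorem~\ref{th:order} occurs. The module $\Omega k$ in rank $r$ shows that the exponent $\cx(M)-1$ in the general bound cannot be lowered.

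\subsection{Modules with no exponent}

Let $X\subset\bP^2\times\bP^2$ be the flag variety of $SL_3$, with equation $f=x_0y_0+x_1y_1+x_2y_2=0$. The cohomology of line bundles on $X$ in characteristic $p$ is a classical subject \cite{grif}. We extract the little that we need.

\begin{lemma}\label{le:flag}
There is a continuous function $\varphi:\bR_{>0}\to\bR_{\ge0}$ with $\varphi(pt)=\varphi(t)$, $\varphi(1)=0$ and $\varphi(p+1)>0$, such that
\begin{equation*}
h(X,\cO(n-1,-n-1))=n^3\varphi(n)\quad\text{for all }n\ge1.
\end{equation*}
\end{lemma}
\begin{proof}
Call the left-hand side $h_n$. The Andersen--Haboush theorem \cite[II.3.19]{jan} states that $H^i(\cL^{\otimes p}\otimes\cO(p-1,p-1))$ is the tensor product of the Steinberg module, of dimension $p^3$, with the Frobenius twist of $H^i(\cL)$. Hence $h_{pn}=p^3h_n$. Lemma~\ref{le:bundles}(b) gives $h_{n+1}-h_n=O(n^2)$. So $n/p^e\mapsto h_n/p^{3e}$ is well defined and locally Lipschitz. We define $t^3\varphi(t)$ to be its continuous extension.

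We have $h_1=0$, because $\cO(0,-2)$ is pulled back from the acyclic sheaf $\cO_{\bP^2}(-2)$ along a $\bP^1$-bundle.

The group $H^1(X,\cO(p,-p-2))$ is the kernel of multiplication by $f$ on $H^2(\bP^2\times\bP^2,\cO(p-1,-p-3))$. That space contains the \v Cech class $f^{p-1}y_0^{-p}y_1^{-p}y_2^{-2}$. This class is non-zero, since the coefficient of $x_0^{p-1}$ is $y_0^{-1}y_1^{-p}y_2^{-2}$. It is killed by $f$, since $f^p=\sum x_i^py_i^p$. Thus $h_{p+1}>0$.
\end{proof}

\begin{theorem}\label{th:osc}
For every prime $p$ and every $m\ge1$ there is a module of complexity $3m+1$ over an elementary abelian $p$-group $E$, defined over $\bF_p$, such that
\begin{equation*}
c_n=2^{3m-1}|E|\,\bigl(\varphi(n)^m+o(1)\bigr)\,n^{3m}\gamma^n.
\end{equation*}
Moreover
\begin{equation*}
c_n\asymp n^{3m}\gamma^n\ \text{ for }n=(p+1)p^e,\qquad c_n=O(n^{5m/2}\gamma^n)\ \text{ for }n=p^e.
\end{equation*}
For $m=1$ one can take $E=(\bZ/p)^8$ and $\gamma=16$.
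\end{theorem}
\begin{proof}
The Segre embedding places $X$ in a hyperplane $\bP^7\subset\bP^8$. Let $Z=X^m$, embedded by the Segre product of these maps, and let $D=\cO(1,-1)^{\boxtimes m}$. For $m=1$ we have $\kappa=4$, $H=\cO(1,1)$ and $\det\cN=6H$. So $\cV=\cO(3,1)$ satisfies \eqref{eq:drift}, and gives $\gamma=16$.

Let $M$ be the module of Theorem~\ref{th:real}. All the data, including $\Psi$, are defined over $\bF_p$. The K\"unneth formula and Lemmas~\ref{le:bundles}(b) and~\ref{le:flag} give
\begin{equation*}
h(Z,D^{\otimes n})=n^{3m}\varphi(n)^m+O(n^{3m-1}).
\end{equation*}
This proves the asymptotic formula, and with it the claim for $n=(p+1)p^e$.

Now let $n=p^e$. The cohomology sheaves of $\cC$ are $SL_3^m$-equivariant bundles on a full flag variety, so they are filtered by line bundles. We may therefore take $Z'=Z$ in the proof of Theorem~\ref{th:real}. By \eqref{eq:core} and \eqref{eq:gr}, $c_n$ is at most a constant times the sum of the numbers $h(\cL\otimes\cL_w(j))$. The sum runs over the summands $\cL$ of $\cV$, all words $w$, and $j=t_w/2+O(1)$.

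Let $\beta(w)$ be $1$ plus the largest deviation of a letter count of $w$ from $(n-1)/\gamma$. By \eqref{eq:mean}, $\cL\otimes\cL_w(j)$ is an external product of $m$ line bundles on $X$, each of bidegree $(n-1,-n-1)+O(\beta(w))$. Since $\varphi(n)=0$, Lemma~\ref{le:bundles}(b) shows that each factor has total cohomology $O(\beta(w)n^2)$. The average of $\beta(w)^m$ over all words is $O(n^{m/2})$. Hence $c_n=O(n^{2m}n^{m/2}\gamma^n)$.
\end{proof}

\begin{remark}\label{re:rec}
Let $(u_n)$ be eventually linearly recursive of order $\ell$, and not eventually zero. The Jordan form of the companion matrix shows that $|u_n|+\dots+|u_{n+\ell-1}|\asymp n^a\theta^n$ for an integer $a$ and some $\theta>0$. Since $c_{n+1}\le c_1c_n$, a relation $c_n\asymp|u_n|$ would force $c_n\asymp n^a\theta^n$, and then $\theta=\gamma$.

The sequences of Theorem~\ref{th:osc} are not of the form $n^{\alpha+o(1)}\gamma^n$ for any real $\alpha$. In particular, they are not within a bounded factor of any eventually linearly recursive sequence.
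\end{remark}

\end{document}
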